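\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Dil}{Dil}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\sM}{\mathsf M}
\newcommand{\sA}{\mathsf A}
\newcommand{\sS}{\mathsf S}
\newcommand{\bL}{\mathbf L}
\newcommand{\bU}{\mathbf U}

\title{Regular equivariant compactifications for smooth affine group schemes}
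\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
By a theorem of Li, an adjoint reductive group scheme has a smooth projective equivariant compactification with normal crossings boundary. Over a Dedekind base with perfect residue fields, we extend this result to smooth affine group schemes with arbitrary special fibers. The generic fiber is assumed connected, and reductive if it has positive characteristic. If it is tamely ramified, we construct a regular projective equivariant compactification with normal crossings boundary. In general, we construct a semistable one after a finite extension of the base. All residue characteristics are allowed, and the results apply to the group schemes of Bruhat--Tits theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Li \cite[Theorem~1.1]{Li23} embeds every adjoint reductive group scheme in a smooth projective scheme to which the left and right translations extend, and whose boundary has relative normal crossings. Many group schemes that occur in arithmetic are not reductive. Parahoric group schemes and congruence subgroups have degenerate special fibers, and a reductive group over a number field usually has no reductive model over the ring of integers.

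In this paper, we compactify such group schemes without any hypothesis on their special fibers.

\begin{theorem}\label{main}
Let $S$ be a connected Dedekind scheme with function field $K$, whose closed points have perfect residue fields. Let $\cG$ be a smooth affine $S$-group scheme with connected generic fiber $G$. If $\operatorname{char}K>0$, assume that $G$ is reductive. Let $L$ be the maximal reductive quotient of $G$.
\begin{enumerate}
\item Suppose that $L$ is tamely ramified at every closed point. Then $\cG$ is a dense open subscheme of a regular, flat, projective $S$-scheme $\cX$ such that the action $((g_1,g_2),g)\mapsto g_1gg_2^{-1}$ of $\cG\times_S\cG$ extends to $\cX$, and $(\cX\setminus\cG)\cup\cX_s$ is a normal crossings divisor for every closed point $s$.
\item Without the tameness hypothesis, such an $\cX$ exists over the normalization of $S$ in a finite extension of $K$. It can then be taken semistable, that is, with reduced fibers.
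\item Suppose in (1) that $G$ is reductive, and let $S^\circ\subset S$ be the open locus where $\cG$ is reductive. Then we can take $\cX$ to be smooth over $S^\circ$, with $\cG$ dense in those fibers. Suppose further that $G$ is adjoint and that, at every $s\notin S^\circ$, the group $G$ is unramified and the maximal tori of $\cG_s$ have dimension $0$ or $\operatorname{rk}G$. Then we can take $\cX|_{S^\circ}$ to be Li's compactification.
\end{enumerate}
\end{theorem}

The special fibers of $\cG$ may be disconnected or unipotent. If $\cG$ is adjoint reductive, we recover Li's compactification. At a point where a reductive group degenerates, a smooth compactification with relative normal crossings cannot exist (Remark~\ref{sharp}), so passing from smooth to regular schemes is necessary.

In residue characteristic zero, one could use resolution of singularities. The content of the theorem is in positive and mixed characteristic. We do not know whether (1) holds for wildly ramified groups, and we make no claim over bases of higher dimension.

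The rank condition in (3) holds for the group schemes attached to concave functions, which gives the following consequence.

\begin{corollary}\label{BT}
Let $G$ be an unramified adjoint group over the fraction field of a henselian discrete valuation ring with perfect residue field. Let $\cG_{x,f}$ be the Bruhat--Tits group scheme of a point $x$ and a concave function $f$. The wonderful compactification of $G$ has a regular projective $(\cG_{x,f}\times\cG_{x,f})$-equivariant model which contains $\cG_{x,f}$ as the complement of a normal crossings divisor.
\end{corollary}

\subsection{Earlier compactifications}
Li's theorem has been extended within the class of reductive group schemes. Li constructed toroidal embeddings over $\mathbb Z$ \cite{Li25b}. Nath \cite{Na26} found smooth projective equivariant compactifications for all isotrivial reductive group schemes, proving a conjecture of \v{C}esnavi\v{c}ius. Projective compactifications are obtained in \cite[Appendix~A]{BS26} assuming only that the radical is isotrivial.

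The closest work on degenerate fibers is \cite{Li25a}. There Li embeds $\cG_{x,f}$, for adjoint $G$, in a smooth quasi-projective model of the wonderful compactification. That model is projective only when $\cG_{x,f}$ is reductive. We borrow from \cite{Li23,Li25a} the use of big cells and their compatibility with dilatations.

\subsection{The proof of Theorem~\ref{main}}
We first work over a complete discrete valuation ring $R$, allowing roots of the uniformizer, and then descend.

\subsubsection{Local case}
After adjoining such a root, $\cG$ maps to a model $G_0$ which has a smooth compactification $X_0$ (Proposition~\ref{initial}). As in \cite{WW}, one recovers $\cG$ from $G_0$ by successive dilatations. Blowing up the closures of their centers does not preserve regularity. For instance, in residue characteristic $p>2$, a center can be the subgroup $y=x^p$ of $\mathbb G_a^2$, which is singular at infinity.

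We instead factor a partial compactification $Y\supset\cG$ over $X_0$ into \emph{weighted} dilatations whose centers are smooth and already proper. Such a factorization is easily completed to a semistable model (Proposition~\ref{semistable}).

Two results produce the factorization. First, by adjoining a further root of the uniformizer and inserting one more weighted dilatation, we can change the weights on the special fiber of $Y$ (Proposition~\ref{weights}). This allows any triangular change of coordinates along the unipotent radical. Second, any two linear series of a unipotent radical are connected through refinements (Proposition~\ref{connected}). Together, they let us straighten each center before dilating along it.

\subsubsection{Descent}
The whole construction is equivariant for a group scheme $\mu_e$ of roots of unity. We take the quotient, resolve its cyclic quotient singularities canonically (Proposition~\ref{quotient}), and glue the local models.

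\subsection{Notation and conventions}
Reductive groups are connected. A finite family of effective Cartier divisors on a regular scheme is \emph{snc} if, at each point, the equations of the members through that point are part of a regular system of parameters. The members may be disconnected. A divisor has \emph{normal crossings} if its support is \'etale locally the union of an snc family.

In local arguments, $R$ is the completed local ring of $S$ at a closed point $s$, with uniformizer $\pi$ and residue field $k$. Its completed strict henselization is $\breve R$, with fraction field $\breve K$. We put $\Gamma=\cG_R\times\cG_R$ and
\[
R_e=R[\varpi]/(\varpi^e-\pi).
\]
The $\mathbb Z/e$-grading with $\deg\varpi=1$ is an action of $\mu_e$ on $\Spec R_e$. We allow $\operatorname{char}k$ to divide $e$. An $R_e$-scheme is \emph{equivariant} if it has a compatible action of the $R$-group $\Gamma\times\mu_e$. Its base change to $R_{eh}$ is then equivariant as well. Cells and local coordinates are always taken after base change to $\breve R$, which we omit from the notation.

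\section{Recollection of toroidal compactifications}

\subsection{The group setup}\label{toroidal}
Let $\Lambda$ be the cocharacter lattice of $L_{\overline K}$, let $W_L$ be the Weyl group, and let $\Theta$ be the image of the $*$-action of the Galois group. We consider smooth projective $(W_L\rtimes\Theta)$-stable fans $\Sigma$ in $\Lambda_{\mathbb R}$ which refine the hyperplanes defined by the weights of $\Lie G_{\overline K}$.

By \cite[\S3]{Na26} (see also \cite{Li25b}), such a fan gives a smooth projective equivariant compactification of the Chevalley group $L_{\mathbb Z}$, with an action of $\Theta$. It is covered by the translates of open cells $U^-\times T'_\sigma\times U^+$. Here $T'$ is a maximal torus, $U^\pm$ are opposite maximal unipotent subgroups, and $T'_\sigma$ is the toric scheme of a cone $\sigma$ in the negative chamber. The boundary has strict relative normal crossings, and its components correspond to the rays in that chamber.

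Since $\operatorname{Pic}(L_{\mathbb Z})$ is finite, the boundary supports a $\Theta$-invariant ample divisor. Twisting as in \cite[\S6]{Li23} therefore gives a projective compactification $\overline\bL$ of any reductive model $\bL$ of $L$ over an open subset of $S$ or over $R_e$. In the latter case, if the action of $\mu_e$ on the generic fiber extends to $\bL$, it extends to $\overline\bL$ by functoriality of twisting. For adjoint $L$ and the fan of Weyl chambers, $\overline\bL$ is Li's compactification.

\subsection{Big cells}\label{cells}
Lift a maximal torus of $\cG_k$ to a torus $T\subset\cG_R$. We view $X_*(T)$ as a sublattice of $\Lambda$, well defined up to $W_L\rtimes\Theta$. We call $\Sigma$ \emph{admissible at $s$} if
\begin{itemize}
\item $X_*(T)_{\mathbb R}$ is a union of cones of $\Sigma$, and
\item no cone contains two distinct rays that are conjugate under inertia at $s$.
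\end{itemize}
There is a fan admissible at any given finite set of points. To obtain one, start with a suitable hyperplane arrangement, take a smooth projective invariant subdivision \cite[Th\'eor\`eme~1]{CHS}, and subdivide barycentrically.

Let $\Sigma$ be admissible, let $\sigma\in\Sigma$ span $X_*(T)_{\mathbb R}$, and let $\lambda$ be a cocharacter in its relative interior. For a smooth affine group scheme $\cP\supset T$, let $\cP^\pm=U_\cP(\pm\lambda)$ be the subgroups contracted to $1$ by $\pm\lambda$ \cite[\S2.1]{CGP}. Put
\[
\Omega_\sigma(\cP)=\cP^+\times\bigl(Z_\cP(T)\times^T T_\sigma\bigr)\times\cP^- .
\]
We use this for smooth affine models $\cP$ of $G$ that receive a map from $\cG$, and for subquotients of their special fibers. The map $T\to\cP$ is a closed immersion, since its kernel is of multiplicative type \cite[IX, 6.8]{SGA3} and generically trivial. The centralizers of $\lambda$ and $T$ in $\cP$ agree, since they are flat and have the same generic fiber. Thus $\Omega_\sigma(\cP)$ partially compactifies the open subscheme $\cP^+Z_\cP(T)\cP^-$ of $\cP$.

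\begin{lemma}\label{closure}
Let $M\subset P=\cP_k$ be a smooth subgroup containing $T_k$. The closure of $M\cap P^+Z_P(T)P^-$ in $\Omega_\sigma(P)$ is $\Omega_\sigma(M)$. In particular, it is smooth and transversal to the strata of the boundary.
\end{lemma}

\begin{proof}
Write $M$ as the stabilizer of a line $\bar kv$ in a representation of $P$. If $g^+cg^-\in M$, then $cg^-v$ is proportional to $(g^+)^{-1}v$. Comparing $\lambda$-weights shows that $g^+$, $c$ and $g^-$ all lie in $M$. So the intersection is $M^+Z_M(T)M^-$, which is dense in the closed subscheme $\Omega_\sigma(M)$.
\end{proof}

\begin{lemma}\label{cartan}
Let $H$ be a smooth affine $\bar k$-group with $H^0$ reductive and with maximal torus $T_{\bar k}$. Let $Z$ be a separated $(H\times H)$-scheme of finite type containing $H$ as a dense open subscheme. If $T\to Z$ extends to every $T_\sigma$, then $Z$ is proper and $Z=\bigcup_\sigma H\cdot T_\sigma\cdot H$.
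\end{lemma}

\begin{proof}
By the Cartan decomposition, every point of $H(\bar k((z)))$ has the form $h_1\nu(z)h_2$ with $h_i\in H(\bar k[[z]])$ and $\nu\in X_*(T)$. It therefore has a limit in some $H\cdot T_\sigma\cdot H$. Both claims follow, since $H$ is dense.
\end{proof}

\section{Weighted dilatations}

\subsection{The setup}
Let $W$ be a smooth quasi-projective $R_e$-scheme and let $Z\subset W_k$ be a smooth closed subscheme. The following notion is locally a multi-centered dilatation in the sense of \cite{May}.

\begin{definition}\label{weighted}
An affine morphism $Y\to W$ is a \emph{weighted dilatation with center $Z$} if it is the inclusion of the generic fiber over $W\setminus Z$, and if every point of $Z$ has a neighborhood $\Spec A$ over which $Y$ is the spectrum of
\[
B=A[x_1/\varpi^{a_1},\dots,x_n/\varpi^{a_n}]\subset A[1/\varpi].
\]
Here $a_i\ge1$, and $\varpi,x_1,\dots,x_n$ is a regular sequence generating the ideal of $Z$.
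\end{definition}

Put $y_i=x_i/\varpi^{a_i}$. Then $B=A[y]/(\varpi^{a_i}y_i-x_i)$ and $B/\varpi B=\cO_Z[y_1,\dots,y_n]$, so $Y$ is smooth. Let $J_j\subset A$ be the ideal generated by the monomials $\varpi^lx^\alpha$ with $l+a\cdot\alpha\ge j$. Division by $\varpi^j$ identifies $J_j/J_{j+1}$ with the module $F_j$ of polynomials in $y$ of $a$-weighted degree at most $j$. It follows that
\[
B_j:=B\cap\varpi^{-j}A=\varpi^{-j}J_j .
\]
So the coherent sheaves $B_j$ and their images $F_j\subset\cO_{Y_k}$ do not depend on coordinates. We call $F$ the \emph{filtration} of the dilatation.

A \emph{chart} of $Y_k\to Z$ is an affine open $O\subset Z_{\bar k}$ together with functions that identify its preimage with $\mathbb A^n_O$. An \emph{atlas} is a finite set of charts covering $Z_{\bar k}$. A filtration of $\cO_{Y_k}$ by $\cO_Z$-submodules is \emph{diagonal} in a chart if it is the filtration by weighted degree for some integer weights $b_i\ge0$.

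\begin{lemma}\label{lift}
Suppose that $F$ is diagonal in a chart $(\bar y'_i)$, with weights $a'_i$. Then, locally on $W$, the $\bar y'_i$ lift to functions $x'_i/\varpi^{a'_i}$ as in Definition~\ref{weighted}.
\end{lemma}

\begin{proof}
Since $F_0=\cO_Z$, we have $a'_i\ge1$. Lift $\bar y'_i$ to $y'_i\in B_{a'_i}$, put $x'_i=\varpi^{a'_i}y'_i$, and define ideals $J'_j\subset J_j$ using $x'$ and $a'$. The hypothesis says that $J_j=J'_j+J_{j+1}$ for all $j$. By Krull's intersection theorem, $J_j=J'_j$ near $Z$ for $j\le\max a_i$. The case $j=1$ shows that $\varpi,x'_1,\dots,x'_n$ generate the ideal of $Z$. The case $j=a_i$ shows that $y_i\in A[y']$.
\end{proof}

\subsection{Change of weights}

\begin{proposition}\label{weights}
Let $Y\to W$ be an equivariant weighted dilatation with center $Z$ and filtration $F$. Let $F'$ be another equivariant filtration of $\cO_{Y_k}$, and suppose that $F$ and $F'$ are both diagonal in the charts of some atlas. For all large $h$, the base change of $Y\to W$ to $R_{eh}$ factors into equivariant weighted dilatations
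\[
Y_{R_{eh}}\longrightarrow W'\longrightarrow W_{R_{eh}} .
\]
The first has center $\Spec F'_0$ and filtration $F'$, and the second has center $Z$.

Moreover, any finitely many given sections of $B$, over affine opens of $W$ and with reductions in $F'_0$, are regular on $W'$ for large $h$.
\end{proposition}

\begin{proof}
Let $a_i$ and $b_i$ be the weights of $F$ and $F'$, and let $c\ge1$ bound all of them. Let $C_j\subset B_c$ be the preimage of $F'_j$. Write $\varpi=\theta^h$. Define $W'$ by the $\cO_W[\theta]$-subalgebra of $B[\theta]$ generated by the $\theta^jC_j$ for $0\le j\le c$. The $C_j$ are equivariant subsheaves, so $W'$ is equivariant. Away from $Z$ we have $C_0=\varpi^{-c}\cO_W$, so there $W'$ is the generic fiber.

Cover $Z$ by finitely many opens $\Spec A$ on which the charts lift as in Lemma~\ref{lift}. We have $y_i\in C_{b_i}$. Conversely, an element of $C_j$ is an $A$-linear combination of monomials $y^\alpha$ with $b\cdot\alpha\le j$, plus an element of $B_c\cap\varpi B=\theta^hB_{c+1}$. Since $B_{c+1}$ is a finite $A$-submodule of $A[y]$, for large $h$ we have
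\[
\theta^hB_{c+1}\subset A':=A[\theta][\theta^{b_1}y_1,\dots,\theta^{b_n}y_n].
\]
So $W'$ is locally $\Spec A'$.

Put $x'_i=\theta^{b_i}y_i=x_i/\theta^{ha_i-b_i}$. For $h>c$, this formula shows that $W'$ is a weighted dilatation with center $Z$. Also $B[\theta]=A'[x'_i/\theta^{b_i}:b_i>0]$. This is a weighted dilatation with filtration $F'$, whose center $V(\theta,x'_i:b_i>0)$ is $\Spec F'_0$.

Finally, a section of $B$ with reduction in $F'_0$ has the form $f_0+\theta^hf_1$, with $f_0\in A[y_i:b_i=0]$ and $f_1\in A[y]$ independent of $h$. It lies in $A'$ for large $h$.
\end{proof}

\subsection{Dilatations along fixed loci}

\begin{lemma}\label{dil}
Suppose that $\mu_e$ acts compatibly on $W$ and fixes $Z$ pointwise. There is a smooth $R$-scheme $\Dil_ZW$ such that $(\Dil_ZW)_{R_e}\to W$ is a weighted dilatation with center $Z$. Any homogeneous parameters $x_i$ may be used, with $a_i\in\{1,\dots,e\}$ the degree of $x_i$. For a flat $R$-scheme $Y$, the morphisms $Y\to\Dil_ZW$ are the $\mu_e$-equivariant $R_e$-morphisms $Y_{R_e}\to W$ that send $Y_k$ into $Z$.
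\end{lemma}

\begin{proof}
On a stable affine open $\Spec A$, let $I$ be the graded ideal of $Z$. Put $B=A[\varpi^{-a}I_a:1\le a\le e]$. Locally, choose homogeneous parameters $x_i$, and put $x_0=\varpi$ and $a_0=1$. Then $I_a=\sum_i A_{a-a_i}x_i$. Since $Z$ is fixed pointwise, $A_b\subset I$ for $0<b<e$. Induction on $a$ now gives $I_a\subset J_a$, so $B=A[x_i/\varpi^{a_i}]$.

The ring $B/\varpi B$ is concentrated in degree zero. Hence $B=B^{\mu_e}\otimes_RR_e$, and the rings $B^{\mu_e}$ define $\Dil_ZW$. The universal property holds because the degree $a$ part of $\varpi\cO_{Y_{R_e}}$ is $\varpi^a\cO_Y$.
\end{proof}

For $e=1$ this is the usual dilatation \cite[\S3.2]{BLR}. The local formula shows that $\Dil$ commutes with products and with flat pullback of the center. It also takes a closed immersion $W'\subset W$, with center $Z\cap W'$, to a closed immersion. In particular, it takes groups to groups and actions to actions.

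\begin{lemma}\label{dilgroup}
Let $\cP$ be a smooth affine $R_e$-group with a compatible action of $\mu_e$. Let $M\subset\cP_k$ be a smooth subgroup fixed pointwise, and put $\cP'=\Dil_M\cP$.
\begin{enumerate}
\item The map $\cP'_k\to M$ is surjective. Its kernel has a series $U_0\supset\dots\supset U_e=1$ of smooth connected normal subgroups of $\cP'_k$, whose quotients are the $\mu_e$-eigenspaces of $\Lie\cP_k/\Lie M$ with the adjoint action. For a parameter $x$ of degree $j$, the function $y=x/\varpi^j$ satisfies
\begin{equation}\label{taylor}
y(gv)=y(g)+dx\bigl(\bar g\cdot(v\bmod U_j)\bigr)
\end{equation}
for $v\in U_{j-1}$ and $g\in\cP'_k$, where $\bar g$ is the image of $g$ in $M$.
\item If $\cP$ is as in \S\ref{cells} and $T_k\subset M$, then $\Dil_{\Omega_\sigma(M)}\Omega_\sigma(\cP)=\Omega_\sigma(\cP')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose parameters $x_i$ vanishing on the identity section. The kernel is the affine space with coordinates $y_i$. Define $U_j$ by $y_i=0$ for $a_i\le j$. Completing the $x_i$ to \'etale coordinates by functions of degree zero, we see that $U_j(\bar k)$ is the image of the normal subgroup
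\[
\{g\in\cP'(\breve R): g\equiv1\bmod\varpi^{j+1}\text{ in }\cP\}.
\]
If $v\equiv1+\varpi^j\xi$ modulo $\varpi^{j+1}$, Taylor's formula gives $x(gv)\equiv x(g)+\varpi^j\,dx(\bar g\xi)$ modulo $\varpi^{j+1}$. Taking $g=1$ shows that $v\mapsto\xi$ identifies $U_{j-1}/U_j$ with the stated eigenspace. The general case is \eqref{taylor}.

(2) Both $\Dil_{M^\pm}\cP^\pm$ and $(\cP')^\pm$ are flat closed subschemes of $\cP'$ with the same generic fiber, so they agree. The same holds for the centralizers of $T$. It remains to use compatibility with products and with pullback along the torsor $Z_\cP(T)\times T_\sigma\to Z_\cP(T)\times^TT_\sigma$.
\end{proof}

\subsection{Semistable completion}
Let $W_0$ be a smooth projective equivariant $R_e$-scheme. Let $D$ be a flat divisor which, over $\breve R$, is a sum of invariant divisors forming an snc family together with $(W_0)_k$. A \emph{chain} is a sequence
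\[
W_r\longrightarrow\dots\longrightarrow W_1\longrightarrow W_0
\]
of equivariant weighted dilatations whose centers are proper over $k$ and transversal to the strata of the pullback of $D$. Chains remain chains after base change to $R_{eh}$.

\begin{proposition}\label{semistable}
The scheme $W_r$ is an invariant open subscheme of a regular projective scheme $\cX'$, obtained from $W_0$ by blowing up invariant centers in the special fiber. Over $\breve R$, the divisor $\cX'_k+D$ is the sum of an snc family of invariant divisors.
\end{proposition}

\begin{proof}
We use Zariski's procedure of repeatedly blowing up the center of a valuation. By induction, let $\cX^{(0)}$ be such a completion of $W=W_{r-1}$, and let $Z$ be the center of $Y=W_r\to W$. Since $Z$ is proper, it is closed in $\cX^{(0)}$.

Let $Y^{(j)}=\Spec\cO_W[B_j]$, which is locally given by $A[x_i/\varpi^{\min(a_i,j)}]$. Then $Y^{(0)}=W$, and $Y^{(j)}=Y$ for large $j$. The scheme $Y^{(j+1)}$ is the usual dilatation of $Y^{(j)}$ along
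\[
Z^{(j)}=V(\varpi,\ x_i/\varpi^j: a_i>j).
\]
This is the schematic image of $Y_k$, so it is invariant. Define $\cX^{(j+1)}\supset Y^{(j+1)}$ by blowing up the closure of $Z^{(j)}$ in $\cX^{(j)}$.

All these centers lie over $Z$. Near a point of $Z$, the divisors of $\varpi,x_1,\dots,x_n$ and the members of $D$ form an snc family. Inductively, their strict transforms and the exceptional divisors form an snc family on $\cX^{(j)}$. The scheme $Z^{(j)}$ is open in an intersection of members of this family, so its closure is a union of connected components of that intersection. Blowing it up preserves regularity and the snc property.

Each component of the center is generically in the smooth locus and is not contained in $D$. So the exceptional divisor has multiplicity one in the special fiber, and multiplicity zero in the pullback of $D$.
\end{proof}

\section{Linear series of unipotent radicals}\label{series}

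Let $P$ be a smooth affine group over the perfect field $k$, let $U$ be the unipotent radical of $P^0$, and put $H=P/U$.

\begin{definition}
Let $U_0\subset U$ be smooth, connected and normal in $P$. A \emph{linear series} of $U_0$ is a chain $U_0\supset\dots\supset U_r=1$ of such subgroups, with $U$ acting trivially on each $V_j=U_{j-1}/U_j$, together with an $H$-invariant vector space structure on each $V_j$. A \emph{refinement} is obtained by inserting preimages of subrepresentations of the $V_j$. \emph{Equivalence} of linear series is the equivalence relation generated by refinement.
\end{definition}

For connected groups, the existence of linear series is due to McNinch \cite{McN}. We need disconnected groups, and also uniqueness up to equivalence.

\begin{lemma}\label{euclid}
Let $V$ be a smooth connected unipotent group with an action of $H$, which has an equivariant isogeny onto a semisimple representation $V_0$.
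\begin{enumerate}
\item There is an $H$-invariant vector space structure on $V$.
\item Let $q$ be a smooth equivariant surjection from $V$ onto a simple representation, with connected kernel. Then every structure as in (1) is equivalent, as a linear series of length one, to a structure for which $q$ is linear.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are clear in characteristic zero, so let $\operatorname{char}k=p>0$. The commutator and $p$-th power maps of $V$ have finite connected image, so $V$ is a vector group \cite[B.1.18]{CGP}. Let $\sM(V)$ be the $H$-module of additive functions on $V$, with the Frobenius operator $\tau$.

\emph{Step 1: $\sM(V)$ is semisimple.} We may assume $k=\bar k$. The module $\sM(V_0)=\bigoplus_n\tau^nV_0^*$ is semisimple, because $H$ is smooth. Decompose $V_0$ into its $H^0$-invariants and a complement. The reduced identity components of their preimages generate $V$, so it suffices to treat these two cases.

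Suppose that $H^0$ acts trivially on $V_0$, hence on $V$. The radical of $\mathbb F_p[H/H^0]$ kills $V_0$, hence $V$, hence $\sM(V)$. Since it generates the radical of $k[H/H^0]$, the claim follows.

Suppose that $V_0^{H^0}=0$. Then $V=[H^0,V]$, so $\sM(V)^{H^0}=0$. We claim that $\tau$ is nilpotent on the finite-dimensional space $\sM(V)/\sM(V_0)$. Otherwise it has a nonzero fixed vector there. This vector is $H^0$-invariant, since the fixed vectors form a finite set. It has a lift $f$ with $\tau f-f\in V_0^*$, because $\sM(V_0)=V_0^*\oplus(\tau-1)\sM(V_0)$. For $g\in H^0(k)$ we get $gf-f\in\sM(V_0)$ and $(\tau-1)(gf-f)\in V_0^*$. This forces $gf=f$, a contradiction. So some $\tau^n$ embeds $\sM(V)$ semilinearly in $\sM(V_0)$, and $\sM(V)$ is semisimple.

\emph{Step 2: a Euclidean algorithm.} Let $\sA=\bigoplus\sA_i$ be a finite sum of simple modules, so that $\sM(\sA^*)=\bigoplus_{i,n}\tau^n\sA_i$. An \emph{elementary change} replaces $\sA_j$ by $(1+\psi)\sA_j$, where $\psi\colon\sA_j\to\tau^n\sA_i$ is $H$-linear and $i\ne j$. The old and new vector space structures on $\sA^*$ have a common refinement, given by the common kernel of the summands other than $\sA_j$.

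Let $\sS\subset\sM(\sA^*)$ be a simple submodule. We claim that elementary changes bring it into $\bigoplus_n\tau^n\sA_i$ for a single $i$. For each $i$ on which $\sS$ has a nonzero component, let $g_i\colon\sS\to\tau^{d_i}\sA_i$ be the nonzero component of highest degree. It is an isomorphism. If there are two such indices, with $d_i\ge d_j$, take
\[
\psi=\tau^{-d_j}g_ig_j^{-1}\tau^{d_j}\colon\sA_j\longrightarrow\tau^{d_i-d_j}\sA_i .
\]
This change cancels $g_i$ and leaves the other degrees unchanged, so the process terminates. At the end, the map $\sA_i^*\to\sS^*$ is finite of degree $p^{d_i\dim\sS}$, as one sees from its leading terms.

\emph{Step 3.} Choose a finite-dimensional submodule $\sA\subset\sM(V)$ of least dimension such that $V\to\sA^*$ is a closed immersion. If $V\ne\sA^*$, some simple $\sS\subset\sM(\sA^*)$ vanishes on $V$. After Step~2, the projection of $V$ to some $\sA_i^*$ has finite image, so it is zero. This contradicts minimality and proves (1).

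For (2), apply Step~2 to the linear forms pulled back along $q$. Then $q$ factors through a finite map $\sA_i^*\to\sS^*$ which is smooth with connected kernel. This map has degree one, so $d_i=0$ and $q$ is linear.
\end{proof}

\begin{proposition}\label{connected}
Let $N\subsetneq U_0$ be smooth connected subgroups of $U$, normal in $P$, with no such subgroup strictly between them. Then $U_0/N$ is a simple representation of $H$. In particular, linear series exist. Moreover, any two linear series of the same group are equivalent.
\end{proposition}

\begin{proof}
A simple representation has no nonzero proper smooth connected $H$-stable subgroup, as one sees on Lie algebras. By minimality and nilpotence, $V=U_0/N$ is a vector group centralized by $U$. A simple module $\sA$ of additive functions on $V$ gives an isogeny $V\to\sA^*$. Lemma~\ref{euclid}(1) then gives the first claim.

For equivalence, we use induction on $\dim U_0$. Refine the two series so that their quotients are simple, and let $U_1$ and $U_1'$ be their second terms. Put $N=(U_1\cap U_1')^0_{\mathrm{red}}$. Then $U_0/N$ has an isogeny onto $U_0/U_1$ if $U_1=U_1'$, and onto $U_0/U_1\times U_0/U_1'$ otherwise. So $U$ acts trivially on it, and Lemma~\ref{euclid}(1) gives a linear series $U_0\supset N\supset\cdots$.

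By Lemma~\ref{euclid}(2), this series is equivalent to one that starts with $U_0\supset U_1$ and has the given structure on $U_0/U_1$. By induction applied to $U_1$, it is equivalent to the first series. By symmetry, it is equivalent to the second.
\end{proof}

\begin{lemma}\label{maximal}
Let $I\subsetneq P$ be a smooth subgroup with $IU=P$. There is a linear series $U\supset N\supset\cdots$ with $N\ne U$ such that $IN/N\to H$ is finite and surjective.
\end{lemma}

\begin{proof}
The group $I_u=(I\cap U)^0_{\mathrm{red}}$ is a proper subgroup of $U$. Let $N$ be maximal among the proper smooth connected subgroups of $U$ that contain $I_u$ and are normalized by $I$. Since $U$ is nilpotent, $N[U,U]\ne U$. Hence $N\supset[U,U]$, and $N$ is normal in $IU=P$. Proposition~\ref{connected} gives the series. Finally, $\dim IN/N=\dim I-\dim I_u=\dim H$.
\end{proof}

\section{The initial model}

In this section and the next, $L$ is tamely ramified. If $G$ is reductive, let $S^\circ$ be the locus where $\cG$ is reductive. Otherwise $\operatorname{char}K=0$, and we fix a Levi decomposition of $G$. We then choose a dense open $S^\circ$ over which $\cG=\bU\rtimes\bL$ with $\bL$ reductive, and over which the lower central series of the unipotent radical extends to a filtration of $\bU$ whose quotients are vector bundles with linear action of $\bL$. In both cases, we fix a fan admissible at the finitely many points outside $S^\circ$.

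\begin{proposition}\label{initial}
The group $\cG_{S^\circ}$ has a smooth projective equivariant compactification $X^\circ$ with relative normal crossings boundary, with generic fiber $X$, such that the following holds. For each $s\notin S^\circ$ there are an integer $e$, a smooth affine $\mu_e$-stable model $G_0$ of $G$ over $R_e$, and a smooth projective $\mu_e$-stable model $X_0\supset G_0$ of $X$ with an action of $G_0\times G_0$, such that:
\begin{enumerate}
\item the identity of $G$ extends to $\cG_{R_e}\to G_0$, and the image $H$ of $\cG_k$ has reductive identity component;
\item over $\breve R$, the boundary $X_0\setminus G_0$ is a sum of invariant divisors forming an snc family with $(X_0)_k$;
\item multiplication extends to open immersions $\Omega_\sigma(G_0)\to X_0$.
\end{enumerate}
Moreover, some divisor $\Delta$ supported on $X\setminus G$ has relatively ample closure in $X^\circ$ and in every $X_0$.
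\end{proposition}

\begin{proof}
\emph{Step 1: a reductive model of $L$.} We use the description of parahoric groups as invariants of reductive groups, as in \cite{PR}, and refer to \cite{KP} for Bruhat--Tits theory.

The group $\cG(\breve R)\rtimes\operatorname{Gal}(\bar k/k)$ acts with bounded orbits on the reduced building of $L_{\breve K}$, so it stabilizes a facet. Choose a maximal stable facet, with barycenter $x$. Let $T_x$ be a maximal $\breve K$-split torus whose apartment contains $x$.

The group $L_{\breve K}$ is quasi-split and splits over $\breve K(\pi^{1/e'})$ for some $e'$ invertible in $k$. A Galois-stable pinning, relative to the centralizer of $T_x$, gives a $\mu_{e'}$-stable Chevalley model and a point $o$ of the apartment. Write $x=o+\nu/e$ with $e'\mid e$ and $\nu\in X_*(T_x)$. Over $\breve R[\varpi]$, the point $x$ is hyperspecial, and its reductive model is the conjugate of the Chevalley model by $\nu(\varpi)^{\pm1}$. This model is $\mu_e$-stable, because $\nu(\zeta\varpi)=\nu(\zeta)\nu(\varpi)$. Since $x$ is Galois-fixed, it descends to a model $L_0$ over $R_e$.

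The group $\mathsf L=(L_0)_k^{\mu_e}$ is smooth, with reductive identity component \cite[A.8.10, A.8.12]{CGP}. The smooth model $\mathcal Q=\Dil_{\mathsf L}L_0$ satisfies $\mathcal Q(\breve R)=L(\breve K)\cap L_0(\breve R[\varpi])$. This is the largest bounded subgroup of $L(\breve K)$ fixing $x$. So $\mathcal Q^0$ is the parahoric group scheme of $x$, and by Lemma~\ref{dilgroup}(1) the reductive quotient of its special fiber is $\mathsf L^0$.

Since $\cG$ is smooth and $\cG(\breve R)$ maps into $\mathcal Q(\breve R)$, we get $\cG_R\to\mathcal Q$, hence $\cG_{R_e}\to L_0$. Let $H\subset\mathsf L$ be the image of $\cG_k$. If $H^0$ were not reductive, the canonical construction of Borel and Tits \cite[3.1]{BT} would attach to its unipotent radical a proper parabolic subgroup of $\mathsf L^0$, stable under $H$ and the Galois group. This would correspond to a larger stable facet, which is impossible.

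If $G=L$, we take $X^\circ=\overline{\cG_{S^\circ}}$, $G_0=L_0$ and $X_0=\overline{L_0}$, and go to Step~3.

\emph{Step 2: the unipotent radical.} Split the lower central series of the Lie algebra of the unipotent radical as a sum of $L$-modules $\mathfrak v_j$. Choose $R_e$-lattices $\Lambda_j$ in them, stable under $L_0$ and $\mu_e$. For $0\ll n_1\ll n_2\ll\cdots$, the Campbell--Hausdorff formula makes $\bigoplus\pi^{-n_j}\Lambda_j$ a group scheme, and its linear coordinates pull back to elements of $\pi R_e[\cG]$. Its semidirect product $G_0$ with $L_0$ therefore satisfies (1).

Now let $\bU\rtimes\bL$ denote either $G_0$ or $\cG_{S^\circ}$. Following the interpolation construction of \cite{DG}, let $\widetilde U\subset\bU\times\bU\times\overline\bL$ be the closure of $\{(u,u',l):ul=lu'\}$. Let $T'\subset\bL$ be a maximal torus and $\sigma'$ a maximal cone. Write $\bU=\bU^+\bU^c\bU^-$, where $\bU^c=Z_{\bU}(T')$. Over $t\in T'_{\sigma'}$, the scheme $\widetilde U$ is the image of the closed immersion
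\[
(u^+,u^c,u^-)\longmapsto\bigl((tu^+t^{-1})u^cu^-,\ u^+u^c(t^{-1}u^-t)\bigr).
\]
This formula extends from $T'$ to $T'_{\sigma'}$ because the fan refines the weight hyperplanes. So $\widetilde U$ is a smooth subgroup scheme over $\overline\bL$.

The quotient $E=(\bU\times\bU)_{\overline\bL}/\widetilde U$ contains $\bU\rtimes\bL$ equivariantly, by $(u,u',l)\mapsto ulu'^{-1}$. The central filtration makes $E$ a tower
\[
E=E_r\longrightarrow\dots\longrightarrow E_0=\overline\bL
\]
of torsors under vector bundles $\mathcal V_j$ coming from $\overline\bL$. The formula above, read on each graded piece, shows that $\bU^+\bU^c\times\bU^-$ maps isomorphically onto $E$ over $T'_{\sigma'}$. So the cell $\Omega_{\sigma'}(\bU\rtimes\bL)$, formed with $T'$, is open in $E$.

We complete the tower inductively. Suppose that $E_{j-1}$ is the complement of an invariant divisor $D_\infty$ in an equivariant tower of projective bundles over $\overline\bL$, where $D_\infty$ is the sum of the hyperplanes at infinity. Choose sections of $E_j\to E_{j-1}$ over a finite affine cover of $\overline\bL$. By quasi-compactness, the differences between these sections and their translates have poles of bounded order along $D_\infty$. So, for large $m$, the torsor extends equivariantly to a torsor under $\mathcal V_j(mD_\infty)$. We complete this torsor to a projective bundle.

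Take the same large $m$ over $S^\circ$ and over the finitely many rings $R_e$. The generic fibers then agree, since any two choices of sections also differ by poles of bounded order. This gives $X^\circ$ and the $X_0$. The hyperplanes at infinity are relatively ample, which together with \S\ref{toroidal} gives $\Delta$.

\emph{Step 3.} By admissibility, distinct boundary components conjugate under inertia are disjoint. Their sums over inertia orbits give (2).

For (3), we may assume after conjugation \cite[IX, 7.3]{SGA3} that $T$ lies in a maximal torus $T'$ of $L_0$. Let $\sigma'$ be a maximal cone with face $\sigma$. Let $C^\circ$ be the open cell, defined by $\sigma'$, of the fiberwise connected group $C=Z_{G_0}(T)$. Then $G_0^+\times(C^\circ\times^TT_\sigma)\times G_0^-$ is open in $\Omega_{\sigma'}(G_0)$, hence in $X_0$. Its $C$-translates cover $\Omega_\sigma(G_0)$. So $\Omega_\sigma(G_0)\to X_0$ is \'etale, separated and birational, and therefore an open immersion.
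\end{proof}

\section{Compactification over a discrete valuation ring}

We fix $s\notin S^\circ$ and keep the notation of Proposition~\ref{initial}. All chains end at a base change of $X_0$, and $D$ is its boundary. The goal of this section is the following result.

\begin{theorem}\label{local}
There are a smooth $\Gamma$-equivariant $R$-model $Y$ of $X$, containing $\cG_R$ as an open subscheme, and an integer $e$ such that $Y_{R_e}$ is the source of a chain.
\end{theorem}

\subsection{Stages}

\begin{definition}
A \emph{stage} consists of a smooth affine $R$-model $\cP$ of $G$ receiving a map of models from $\cG_R$, and a smooth quasi-projective $(\cP\times\cP)$-equivariant $R$-model $Y$ of $X$. With $P=\cP_k$, and $U$ and $H$ as in Section~\ref{series}, we require:
\begin{enumerate}
\item the closure of $X\setminus G$ in $Y$ has relative normal crossings, and its complement is $\cP$;
\item multiplication extends to open immersions $\Omega_\sigma(\cP)\to Y$;
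\item $\cG_k\to H$ is surjective, and $P\to H$ extends to an equivariant morphism $Y_k\to Z$ that has an atlas, where $Z$ is a smooth proper equivariant compactification of $H$.
\end{enumerate}
\end{definition}

Fix a stage and a linear series $(U_j)$ of $U$. A chart is \emph{adapted} to the series if its coordinates split into blocks $y^{(1)},\dots,y^{(r)}$ such that
\begin{equation}\label{adapted}
y^{(j)}(gv)=y^{(j)}(g)+\ell_j(\bar g)(v\bmod U_j)
\end{equation}
for $g\in P(\bar k)$ in the chart and $v\in U_{j-1}(\bar k)$. Here $\ell_j(\bar g)\colon V_j\to\mathbb A^{\dim V_j}$ is a linear isomorphism that depends only on the image $\bar g\in H$. Left translates, right translates and Galois conjugates of adapted charts are adapted.

\begin{lemma}\label{atlas}
The $\Gamma(\bar k)$-translates of the cells $\Omega_\sigma(P)$ cover $Y_{\bar k}$. For every linear series and every refinement of it, there is an atlas adapted to both.
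\end{lemma}

\begin{proof}
Put $P^c=Z_U(T)$. Since $T_k$ is a maximal torus of $H$, we have
\[
\Omega_\sigma(P^0)=P^+\times P^c\times T_\sigma\times P^-,\qquad
\Omega_\sigma(H^0)=H^+\times T_\sigma\times H^- .
\]
For $\epsilon\in\{+,c,-\}$, the map $P^\epsilon/U_j^\epsilon\to P^\epsilon/U_{j-1}^\epsilon$ is a torsor under $V_j^\epsilon$ over an affine scheme. So there is a $V_j^\epsilon$-equivariant map $y_j^\epsilon\colon P^\epsilon/U_j^\epsilon\to V_j^\epsilon$. Put
\[
y^{(j)}(g^+,g^c,t,g^-)=y_j^+(g^+)+y_j^c(g^c)+y_j^-(g^-)\in V_j .
\]
These functions identify $\Omega_\sigma(P^0)$ with $\mathbb A^n\times\Omega_\sigma(H^0)$.

Since $\Omega_\sigma(P^0)\to Z$ is smooth, so is $\Omega_\sigma(H^0)\to Z$. The latter map is birational onto a component, so it is an open immersion. An open immersion $\mathbb A^n\to\mathbb A^n$ over a field is an isomorphism, so $\Omega_\sigma(P^0)$ is the full preimage of $\Omega_\sigma(H^0)$. We have thus obtained a chart. By Lemma~\ref{cartan} and the surjectivity of $\cG_k\to H$, finitely many $\Gamma(\bar k)$-translates of these charts form an atlas.

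In $P/U_j$, for $v^\epsilon\in V_j^\epsilon$ and $t\in T$, we have
\[
(g^+v^+)(g^cv^c)\,t\,(g^-v^-)=(g^+g^ctg^-)\,v,
\quad\text{where}\quad g^-\cdot v=t^{-1}\cdot v^++v^c+g^-\cdot v^- .
\]
The map $v^++v^c+v^-\mapsto v$ is a linear automorphism of $V_j$ depending only on $\bar g$. This proves \eqref{adapted}. The automorphism preserves every subrepresentation of $V_j$. So, in a basis compatible with the refinement, the chart is adapted to the refinement too.
\end{proof}

\begin{lemma}\label{filtration}
Let $\mathfrak A$ be an atlas adapted to a linear series, and let $b_1\ge0$. For $b_1\ll b_2\ll\dots\ll b_r$, there is a $(P\times P)$-stable filtration of $\cO_{Y_k}$ which is diagonal in every chart of $\mathfrak A$, with weight $b_j$ on the block $y^{(j)}$.
\end{lemma}

\begin{proof}
Let $y$ and $y'$ be adapted charts. Over $H$, the function $y'^{(j)}-\ell'_j\ell_j^{-1}y^{(j)}$ is $U_{j-1}$-invariant. It is therefore a polynomial in the earlier blocks, so
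\[
y'^{(j)}=m_j\,y^{(j)}+q_j(y^{(1)},\dots,y^{(j-1)})
\]
for a matrix $m_j$ and polynomials $q_j$. Since $H$ is dense in $Z$, this identity holds on the whole overlap, with coefficients in $\cO_Z$.

Let $y$ and $y'$ run over $\mathfrak A$, its Galois conjugates, and their $(P\times P)(\bar k)$-translates. As $P$ is of finite type, the degrees of the $q_j$ are bounded by some $d\ge1$. If $b_j>db_{j-1}$ for all $j\ge2$, all these charts define the same filtration on overlaps. The resulting filtration is Galois-stable. It is also stable under $P\times P$, since this group and $Z$ are reduced.
\end{proof}

We call an atlas \emph{accessible} if, for some $e$, there is a chain $Y_{R_e}\to W\to\cdots$ whose first arrow has center $Z$, induces the given map $Y_k\to Z$, and has a filtration that is diagonal in the charts of the atlas.

\begin{proposition}\label{all}
If one atlas adapted to one linear series is accessible, then every atlas adapted to any linear series is accessible.
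\end{proposition}

\begin{proof}
Let $\mathfrak A$ and $\mathfrak B$ be adapted to the same series, with $\mathfrak A$ accessible. Apply Lemma~\ref{filtration} to $\mathfrak A\cup\mathfrak B$ with $b_1=1$, obtaining a filtration $F'$. It is equivariant, because $\mu_e$ acts trivially on the special fiber of $Y_{R_e}$. Proposition~\ref{weights}, applied with $\mathfrak A$, gives a chain $Y_{R_{eh}}\to W'\to W_{R_{eh}}\to\cdots$ whose first arrow has center $Z$ and filtration $F'$. So $\mathfrak B$ is accessible.

Thus accessibility depends only on the series. By Lemma~\ref{atlas}, it is unchanged by refinement. Proposition~\ref{connected} finishes the proof.
\end{proof}

In the situation of Proposition~\ref{all}, we call the stage \emph{accessible}.

\subsection{The induction}

\begin{lemma}\label{start}
There is an accessible stage.
\end{lemma}

\begin{proof}
Let $H\subset(G_0)_k$ be the image of $\cG_k$, and let $Z$ be its closure in $X_0$. The group $\mu_e$ fixes $H$ pointwise, hence also $Z$. By Lemmas~\ref{closure} and~\ref{cartan}, $Z$ is smooth, transversal to the boundary, and meets each cell in $\Omega_\sigma(H)$.

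Put $\cP=\Dil_HG_0$ and $Y=\Dil_ZX_0$. By Lemmas~\ref{dil} and~\ref{dilgroup}, this is a stage, and $Y_{R_e}\to X_0$ is a chain of length one. By \eqref{taylor}, its charts $(x_i/\varpi^{a_i})$ are adapted to the linear series of Lemma~\ref{dilgroup}(1).
\end{proof}

\begin{lemma}\label{step}
Let $(\cP,Y)$ be an accessible stage such that $\cG_k\to P$ is not surjective. There is an accessible stage $(\cP',Y')$ with $\Lie\cP'\subsetneq\Lie\cP$.
\end{lemma}

\begin{proof}
Let $I$ be the image of $\cG_k$. Choose a linear series $U\supset N=U_1\supset\dots\supset U_r$ as in Lemma~\ref{maximal}, and put $M=IN$. Then $\dim M<\dim P$, and $N$ is the unipotent radical of $M^0$. By Lemmas~\ref{closure} and~\ref{atlas}, the closure $\overline M\subset Y_k$ is smooth and transversal to the boundary. Put
\[
\cP'=\Dil_M\cP,\qquad Y'=\Dil_{\overline M}Y .
\]
Then $\Lie\cP'$ is the preimage of $\Lie M$ in $\Lie\cP$. The first two conditions for a stage follow from transversality and Lemma~\ref{dilgroup}(2).

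The group $\cP'_k$ is an extension of $M$ by $V'=\Lie P/\Lie M$. The group $N$ acts trivially on $V'$, because it is normal in $P$ and contained in $M$. So the preimages of $U_1,\dots,U_r$, followed by $1$, form a linear series of the unipotent radical of $\cP'_k$. The quotient by that radical is $M/N$, and $\cG_k$ surjects onto it.

Choose an atlas of $Y_k$ adapted to $(U_j)$. It is accessible by Proposition~\ref{all}, say through $Y_{R_e}\to W\to\cdots$. Let $F'$ be the filtration of Lemma~\ref{filtration} with $b_1=0$, and put $E=\Spec F'_0$. Then $E$ contains $P/N$, and $Y_k\to E$ is an affine space bundle with coordinates $y^{(2)},\dots,y^{(r)}$. So $\overline M$ is the preimage of the closure $Z'$ of $M/N$ in $E$. It follows that $Z'$ is smooth and transversal to the boundary. It is proper by Lemma~\ref{cartan}.

Let $\mathfrak a$ be the ideal of $\overline M\times_R R_e$ in $Y_{R_e}$, so that $Y'_{R_e}$ is obtained by adjoining $\mathfrak a/\pi$. Over each member of a finite affine cover of $W$, choose generators of the ideal of $Z'$ in $F'_0$ and lift them to sections $f_l$ of $\mathfrak a$. Proposition~\ref{weights} gives $Y_{R_{eh}}\to W'\to W_{R_{eh}}$ with centers $E$ and $Z$, and with all the $f_l$ regular on $W'$.

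Near a point of $Z'\subset W'_k$, select among them local equations $f_1,\dots,f_c$ of $Z'$ in $E$, where $c$ is the codimension. Together with $\pi$ they generate $\mathfrak a$ over this neighborhood. Indeed, they do so modulo the uniformizer $\theta$ of $R_{eh}$, the scheme $\overline M\times_RR_{eh}$ is flat over $R_{eh}/\pi$, and $\theta$ is nilpotent modulo $\pi$. Hence, in the notation of the proof of Proposition~\ref{weights}, $Y'_{R_{eh}}$ is locally the spectrum of
\[
\cO_{W'}\bigl[x'_i/\theta^{b_i}\ (b_i>0),\ f_1/\pi,\dots,f_c/\pi\bigr].
\]
So $Y'_{R_{eh}}\to W'$ is a weighted dilatation with center $Z'$. This gives the third condition for a stage, and a chain $Y'_{R_{eh}}\to W'\to W_{R_{eh}}\to\cdots$.

Its filtration is diagonal in the charts $(y^{(2)},\dots,y^{(r)},f/\pi)$. We check that these are adapted to the linear series above. For the blocks $y^{(j)}$, condition \eqref{adapted} is inherited from $Y_k$. For $v\in V'$, Taylor's formula gives
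\[
(f/\pi)(gv)=(f/\pi)(g)+df(g_M\cdot v),
\]
where $g_M$ is the image of $g$ in $M$. The reduction of $f$ is a function on $P/N$, so the last term depends only on the image of $g$ in $M/N$. It is a linear isomorphism in $v$, because $f$ cuts out $M$ transversally.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Start with Lemma~\ref{start} and apply Lemma~\ref{step} repeatedly. The lattices $\Lie\cP$ decrease strictly and all contain $\Lie\cG_R$. So we reach an accessible stage for which $\cG_k\to P$ is surjective. Then $\cG_R\to\cP$ is surjective, quasi-finite and birational, with normal target. By Zariski's main theorem, it is an isomorphism.
\end{proof}

\section{Descent}

\subsection{The quotient by roots of unity}
Theorem~\ref{local} and Proposition~\ref{semistable} give a semistable compactification $\cX'\supset Y_{R_e}\supset\cG_{R_e}$. It carries an invariant ample divisor whose generic fiber is a multiple of $\Delta$. We now resolve $\cX'/\mu_e$. The argument is a variant of Fujiki's resolution of cyclic quotient singularities \cite{Fu}, written with a $\mathbb G_m$-action in the manner of W{\l}odarczyk \cite{Wl}.

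\begin{proposition}\label{quotient}
The scheme $Y$ is an invariant open subscheme of a regular projective $\Gamma$-equivariant $R$-model $\cX$ of $X$, such that $\cX\setminus G$ has normal crossings. Some ample line bundle on $\cX$ has generic fiber a power of $\cO(\Delta)$.
\end{proposition}

\begin{proof}
The quotient $Q=\cX'/\mu_e$ is projective, carries an action of $\Gamma$, and contains $Y$. A multiple of the invariant ample divisor descends to it. Write $\cO_{\cX'}=\bigoplus_{a\in\mathbb Z/e}\mathcal B_a$ on $Q$, and put
\[
\cA=\bigoplus_{n\in\mathbb Z}\mathcal B_{n\bmod e}\,t^n\subset\cO_{\cX'}[t^{\pm1}].
\]
The larger algebra is free over $\cA$, with basis $1,\dots,t^{e-1}$. So the pair $(Q,\cA)$ has the following properties.
\begin{itemize}
\item $\cA$ is a regular, $R$-flat, graded algebra of finite type with $\cA_0=\cO_Q$, and $\varpi t$ is a unit on the generic fiber.
\item Every stalk $\cA_q$ contains a homogeneous unit of positive degree. Let $m(q)$ be the least such degree.
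\item Over $\breve R$, the complement of the preimage of $G$ in $\Spec\cA$ is the union of an snc family of homogeneous divisors.
\end{itemize}
Let $m=\max m(q)$. If $m=1$, then $\Spec\cA\to Q$ is a $\mathbb G_m$-torsor and we take $\cX=Q$. Otherwise we construct a new pair with the same properties and smaller $m$.

Let $\cA^-\subset\cA$ be the subalgebra generated in degrees less than $m$. It is generated in degrees from $-m$ to $m-1$, so it is of finite type. Put $Q'=\Proj\cA^-_{\ge0}$, and let $\cA'$ be given by $\cA^-[1/f]$ on $D_+(f)$. This construction is $\Gamma$-equivariant and commutes with base change to $\breve R$, so we may check its properties over $\breve R$. Near a point with $m(q)<m$, we have $\cA^-=\cA$ and nothing changes.

Let $m(q)=m$, put $A=\cA_q$, and let $w\in A$ be a unit of degree $-m$. The homogeneous nonunits generate an ideal $\mathfrak m$ with $A/\mathfrak m=\kappa(q)[w^{\pm1}]$. Lift a homogeneous basis of $\mathfrak m/\mathfrak m^2$ to $x_1,\dots,x_n$, including equations of the given divisors through $V(\mathfrak m)$. These elements generate $\mathfrak m$. They define an snc family on all of $\Spec A$, because every nonempty $\mathbb G_m$-stable closed subset contains $V(\mathfrak m)$.

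After multiplying by powers of $w$, we may assume that $0<\deg x_i<m$ for $i\le r$ and $\deg x_i=0$ for $i>r$. The ideal $\mathfrak m$ is nilpotent modulo the maximal ideal of $A_0$. Nakayama's lemma in each degree therefore gives $A=A_0[x,w^{\pm1}]$. We have $r\ge1$, since $A_1\neq0$. A monomial of degree less than $m$ involves no negative power of $w$, so
\[
A^-=A_0[x_1,\dots,x_r,w],\qquad A^-[1/w]=A .
\]

Let $\mathfrak b=A_0\cap(x_1,\dots,x_r)A$. Then $A_0/\mathfrak b$ is regular, with parameters $x_{r+1},\dots,x_n$. Since $A_{<0}$ generates $wA^-$, we have $\mathfrak b\subset wA^-$. Hence there is a graded surjection
\[
(A_0/\mathfrak b)[\xi_1,\dots,\xi_r]\longrightarrow A^-/wA^-,\qquad \xi_i\longmapsto x_i .
\]
It is injective. Indeed, the degree $d$ part of $wA^-$ lies in the ideal of $A$ generated by the monomials in $x_1,\dots,x_r$ of degree greater than $d$. The graded ring of this weighted filtration is a polynomial ring over $A/(x_1,\dots,x_r)$, because $x_1,\dots,x_r$ is a regular sequence.

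So $A^-$ is regular, and $w,x_1,\dots,x_n$ define an snc family. The new family consists of the closures of the old divisors and the divisor $w=0$, which is defined globally by $\cA_{<0}$. The opens $D_+(x_i)$ with $i\le r$ cover $Q'$ over $q$. On each of them $x_i$ is a unit of degree less than $m$, so $m$ has dropped.

At a point of $Y_k$, we have $m(q)=e$, $r=1$ and $x_1=\varpi t$. There $Q'=Q$ and $x_1$ becomes a unit of degree one, so $Y$ is never modified. Finally, the relatively ample sheaves $\cO_{Q'}(n)$ are trivialized on the generic fiber by powers of $\varpi t$. This gives the assertion on ample line bundles.
\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) We have $X^\circ$ over $S^\circ$ and, for each $s\notin S^\circ$, the model of Proposition~\ref{quotient} over $\widehat\cO_{S,s}$. A common power $\mathcal L$ of $\cO(\Delta)$ extends to a relatively ample line bundle on all of them.

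Its sections give, for each $n$, a vector bundle on $S^\circ$ with generic fiber $H^0(X,\mathcal L^n)$, and a lattice in each completion of this space at $s\notin S^\circ$. These data determine a vector bundle on $S$. The sum over $n$ is a graded $\cO_S$-algebra, which is of finite type by faithfully flat descent. Its $\Proj$ is a flat projective $S$-scheme $\cX$ that restricts to the given models.

The action of $G\times G$ and the inclusion of $G$ extend over $S^\circ$ and over each $\widehat\cO_{S,s}$. By faithfully flat descent, they extend to an action of $\cG\times\cG$ and an open immersion $\cG\to\cX$. Regularity and normal crossings can be checked after the same base changes. The complement of $\cG$ is a divisor because $\cG\to\cX$ is affine.

(2) After a finite separable extension, $L$ is split. Choose $S^\circ$ as before, and choose $f\in K$ which is a uniformizer at every $s\notin S^\circ$. Apply Theorem~\ref{local} with $\pi=f$ at these points, and let $e$ be a common multiple of the resulting integers. The normalization of $S$ in $K(f^{1/e})$ has completed local rings $R_e$ above these points. We glue the base change of $X^\circ$ to the semistable models of Proposition~\ref{semistable}, as in (1).

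(3) The first assertion holds by construction of $X^\circ$. Under the further hypotheses, the fan of Weyl chambers is admissible at every $s\notin S^\circ$, and we use that fan.
\end{proof}

\begin{remark}\label{sharp}
Let $G$ be reductive, and suppose that $\cG_R$ is the complement of a relative normal crossings divisor in a smooth proper $R$-scheme. Then the geometric fibers of $\cG_R$ have the same $\ell$-adic cohomology for $\ell$ invertible in $k$ \cite[Th.\ finitude, Appendice]{SGA4h}. In degree zero, this shows that $\cG_k$ is connected. The highest degree in which a smooth connected affine group has nonzero cohomology is the dimension of its reductive quotient. So $\cG_k$ is reductive. Thus, in Theorem~\ref{main}(3), no choice of $\cX$ is smooth over a point outside $S^\circ$.
\end{remark}

\end{document}
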